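\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\capa}{cap}

\title{Optimal flows over time in kinematic wave networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the kinematic wave (Lighthill--Whitham--Richards) model of traffic, the speed on a road falls as its density rises.
We consider a network of such roads, in which groups of drivers pay for leaving early and for arriving late, and routes and departure times are chosen to minimize the total cost.
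Bressan and Han proved in 2013 that an optimum exists, and conjectured that its departure rates are always bounded and compactly supported.
We show that the conjecture is false: with two groups on two roads, every optimum may require a positive mass of drivers to leave at one instant.
We also show that it is true, on every network, when the groups share their destination and arrival cost, or their origin and departure cost.
In these cases we characterize all optimal flows by a one-parameter family of static convex cost flows.
They have no queues, and for strictly concave fluxes they have no shocks and the traffic on each road is unique.
The same description yields tolls that induce them.
\end{abstract}

\section{Introduction}\label{sec:intro}

Ford and Fulkerson~\cite{FF58} introduced \emph{flows over time} by giving each arc of a network a fixed delay in addition to its capacity.
A recurring theme since then is that optimal flows over time can be assembled from static flows.
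One minimum cost flow gives a maximum flow over time, and the sequence of successive shortest paths gives an earliest arrival flow~\cite{Minieka,Wilkinson}.
Frascaria and Olver~\cite{FO} showed that the same sequence solves the morning commute problem, where the users of one origin--destination pair choose when to travel and pay for missing their preferred arrival time.

Fixed delays are a crude description of roads, which slow down well before they are full.
Delays that depend on the flow can destroy the structure above; with load-dependent transit times, even the quickest flow problem is NP-hard~\cite{KS}.
The standard physical description of this dependence is the \emph{kinematic wave} model of Lighthill and Whitham~\cite{LW} and Richards~\cite{Richards}.
The density $\rho$ on a road obeys the conservation law
\[ \partial_t \rho + \partial_x F(\rho) = 0, \]
where the \emph{flux} $F$ is concave.
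Fixed delays correspond to a triangular flux.

Bressan and Han~\cite{BH11,BH13} posed the morning commute problem in this model.
There are several groups of drivers.
Each has a mass, an origin, a destination, a decreasing \emph{departure cost} $\varphi$ and an increasing \emph{arrival cost} $\psi$.
A driver who leaves at time $\theta$ and arrives at time $\theta'$ pays $\varphi(\theta)+\psi(\theta')$.
(The usual sum of a journey time and a scheduling cost has this form, with $\varphi$ linear.)
Drivers who find a road at capacity wait in a first-in-first-out queue at its entrance.
A choice of routes and departure times with least total cost will be called an \emph{optimal flow}.

For one group on one road, the optimal flow is unique, has no shocks, and can be written down~\cite{BH11}.
For networks, Bressan and Han proved existence by compactness~\cite[Theorem~3.1]{BH13}.
That argument has to allow a positive mass of drivers to leave at the same instant.
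In the closing remark of \cite[Section~3]{BH13} they conjectured that this never happens, and more precisely that \emph{all departure rates of an optimal flow are uniformly bounded and have compact support}.
They expected that a proof would need necessary conditions for optimality on networks.

\begin{problem}\label{prob:flow}
What do the optimal flows of a kinematic wave network look like? In particular, is the conjecture of Bressan and Han true?
\end{problem}

Drivers do not choose an optimal flow of their own accord, which leads to a second question.

\begin{problem}\label{prob:tolls}
Which tolls make an optimal flow an equilibrium?
\end{problem}

The structural results that we know of restrict either the network or the flux.
Bressan and Huang~\cite{BHu} obtained necessary conditions for several groups, on a single road.
For fixed delays, Frascaria and Olver~\cite{FO} constructed an optimal flow and tolls for one group, and Sakai, Satsukawa and Akamatsu~\cite{SSA} showed that optimal flows on trees have no queues.
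For triangular and trapezoidal fluxes in discrete time, Zheng, Chiu and Mirchandani~\cite{ZCM} related single-destination optima to earliest arrival flows.
Graf, Harks and Schwarz~\cite{GHS} studied tolls for optimal flows when departure times are given.
To our knowledge the conjecture has remained open.

\paragraph{Our results.}
We disprove the conjecture in general, and prove it for the two standard commuting patterns.

Suppose first that the groups share their destination and arrival cost, or that they share their origin and departure cost.
We then give necessary and sufficient conditions for optimality, on any network and for any concave fluxes (Theorem~\ref{thm:main}).
Every optimal flow has compact support and no queues, so the conjecture holds.
If the fluxes are strictly concave, then all optimal flows put the same traffic on each road, this traffic has no shocks, and we give a formula for it.
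Its ingredients are a static convex cost flow problem and one price per group, and the prices maximize a concave function.
We also answer Problem~\ref{prob:tolls} in these cases (Theorem~\ref{thm:tolls}).

The method comes from~\cite{FO}.
There, static flows are superposed up to a common \emph{cost horizon}, and optimality is certified by time-dependent node potentials read off from the same static flows.
Two things change in our setting.
The finite sequence of shortest paths becomes a continuum of convex cost flows.
More importantly, a static flow no longer travels with the drivers.
It travels along the characteristics of the conservation law, which are slower.
What makes the construction work is that the time a characteristic needs to cross a road equals the \emph{marginal} cost of that road in the static problem.
So the characteristics that carry one static flow reach each junction simultaneously, whichever route they take.
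We show that these wave fronts never cross, and the index of the front passing a node is then the required potential.
Monotone sequences of static potentials also underlie the lexicographically maximum flows of Hoppe and Tardos~\cite{HT}.

For general groups the conjecture fails (Theorem~\ref{thm:counter}).
Our example has two groups and two roads with the classical quadratic flux, and in \emph{every} optimal flow a positive mass of drivers leaves at one instant.
It is known that storing flow at intermediate nodes can help multicommodity flows over time~\cite{FS}.
Here the only way to store one group is behind another group in a queue, and the group in front does best to join that queue all at once.
Combined with the positive results, this determines exactly which of the four attributes of a group must be shared in order to guarantee bounded departure rates (Corollary~\ref{cor:classification}).
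We do not decide whether the other half of the conjecture, compact support, holds by itself for general groups.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} defines the model and a linear relaxation of it.
Section~\ref{sec:construction} builds a flow from static flows and shows that it is feasible.
Section~\ref{sec:optimality} characterizes the optimal flows, and Section~\ref{sec:tolls} derives the tolls.
Section~\ref{sec:general} treats general groups and contains the counterexample; it can be read directly after Section~\ref{sec:prelim}.

\section{Model and preliminaries}\label{sec:prelim}

We write $(z)^+=\max\{z,0\}$, and $\partial K$ for the subdifferential of a convex function $K$.
The network is a finite directed graph $G=(V,E)$ without loops, whose arcs we call \emph{roads}.
The roads leaving and entering a node $v$ form the sets $\delta^+(v)$ and $\delta^-(v)$.

\paragraph{Roads.}
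A road $e$ has a length $L_e>0$ and a continuous concave flux $F_e:[0,\bar\rho_e]\to\R_+$ that vanishes at both endpoints and has $0<F_e'(0)<\infty$.
Its \emph{capacity} is $\nu_e=\max F_e$ and its \emph{free-flow delay} is $\tau_e=L_e/F_e'(0)$.
For $u\in[0,\nu_e]$, let $\gamma_e(u)$ be $L_e$ times the least density with flux $u$.
This is the mass on the road when it carries a steady flow of rate $u$.
The function $\gamma_e$ is continuous and convex, with $\gamma_e(0)=0$ and $\gamma_e(u)\geq \tau_e u$.
Define
\[ K_e(T)=\max_{0\leq u\leq \nu_e}\bigl(uT-\gamma_e(u)\bigr) \qquad (T\in\R). \]
Then $K_e$ is convex, nondecreasing and $\nu_e$-Lipschitz, it vanishes for $T\leq\tau_e$, and $\partial K_e(T)$ is the set of maximizers $u$.
If $F_e$ is strictly concave then the maximizer is unique, so $K_e$ is continuously differentiable.
For a triangular flux, $K_e(T)=\nu_e(T-\tau_e)^+$.

\paragraph{Drivers.}
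A \emph{departure class} $i\in I$ has an origin $s_i$ and a cost $\varphi_i:\R\to\R$.
An \emph{arrival class} $j\in J$ has a destination $t_j$ and a cost $\psi_j:\R\to\R$.
The sets $I$ and $J$ are finite and disjoint, and $r_k$ denotes the node of a class $k\in I\cup J$.
The costs are continuous, and on each bounded interval the difference quotients of $-\varphi_i$ and $\psi_j$ are bounded below by a positive constant.
We call a pair $(i,j)$ \emph{valid} if $s_i\neq t_j$, there is an $s_i$-$t_j$-path, and $\varphi_i(\theta)+\psi_j(\theta)\to\infty$ as $|\theta|\to\infty$.
A \emph{group} is a valid pair with a prescribed positive mass.
These assumptions on roads and drivers are implied by assumptions (A1) and (A2) of~\cite{BH13}, where the costs are $C^1$ with $\varphi_i'<0<\psi_j'$.

In a \emph{single-commodity} instance all pairs are valid, and we prescribe only the mass $Q_k>0$ of each class, with $\sum_{i}Q_i=\sum_j Q_j$.
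If $|I|=1$ or $|J|=1$, this is the same as prescribing the masses of the groups.
So single-commodity instances include both commuting patterns of the introduction.

\paragraph{Flows over time.}
A \emph{trip} $\omega$ consists of a valid pair $(i,j)$, a simple $s_i$-$t_j$-path $P$, and a time $\theta_v$ for each node $v$ of $P$, nondecreasing along $P$.
Its cost is $\cost(\omega)=\varphi_i(\theta_{s_i})+\psi_j(\theta_{t_j})$.
By monotonicity,
\begin{equation}\label{eq:coercive}
\cost(\omega)\geq\max\bigl\{(\varphi_i+\psi_j)(\theta_{s_i}),\ (\varphi_i+\psi_j)(\theta_{t_j})\bigr\}.
\end{equation}
The trips form a finite disjoint union of closed subsets of Euclidean spaces.
By \eqref{eq:coercive}, the cost is bounded below and has compact sublevel sets.

A \emph{flow} is a finite Borel measure $\mu$ on trips, and $\cost(\mu)=\int\cost(\omega)\,d\mu$.
Its \emph{counts} are the following functions of time.
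For $e=vw$, let $A_e(\theta)$ be the mass of trips that use $e$ and have $\theta_v<\theta$, and $B_e(\theta)$ the mass of those with $\theta_w<\theta$.
Let $D_k(\theta)$ be the mass of trips of class $k$ with $\theta_{r_k}<\theta$.
At each node $v$ we have
\begin{equation}\label{eq:conservation}
\sum_{e\in\delta^-(v)}B_e+\sum_{i:s_i=v}D_i=\sum_{e\in\delta^+(v)}A_e+\sum_{j:t_j=v}D_j .
\end{equation}
We call $\mu$ a \emph{traffic flow} if each road $e=vw$ satisfies the following.
\begin{enumerate}[(i)]
\item First-in-first-out (FIFO): apart from a null set of trips on $e$, no trip has a strictly larger $\theta_v$ and a strictly smaller $\theta_w$ than another.
\item The Lax--Hopf formula: for all $b\in\R$,
\begin{equation}\label{eq:lax}
B_e(b)=\inf_{a\in\R}\bigl\{A_e(a)+K_e(b-a)\bigr\}.
\end{equation}
\end{enumerate}
This is the model of~\cite[Section~2]{BH13}, written in terms of individual drivers.
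There the flow is generated from the departure times and routes, together with an order among drivers who leave simultaneously.
An \emph{optimal flow} is a traffic flow of least cost with the prescribed masses.

By \eqref{eq:lax}, $B_e$ is $\nu_e$-Lipschitz.
There is \emph{no queue} on $e$ if $A_e$ is $\nu_e$-Lipschitz as well.
For $0<\xi<1$, the mass that passes the point $\xi L_e$ of the road before time $b$ is given by \eqref{eq:lax} with $K_e(T)$ replaced by $\xi K_e(T/\xi)$.
Its derivative in $b$ is the flux at that point.
There are \emph{no shocks} on $e$ if this flux is a continuous function of $(b,\xi)\in\R\times(0,1)$.

\paragraph{A linear relaxation.}
For $e=vw$, let $W_e(a,b)$ be the mass of trips on $e$ with $\theta_v\geq a$ and $\theta_w<b$.
Let $\overline W_e(a,b)$ be the mass of those with $\theta_v<a$ and $\theta_w\geq b$.
Then
\begin{equation}\label{eq:window}
B_e(b)-A_e(a)=W_e(a,b)-\overline W_e(a,b).
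\end{equation}
A flow is \emph{relaxed} if $W_e(a,b)\leq K_e(b-a)$ for all $e$, $a$ and $b$.
This is the moving observer bound of kinematic wave theory~\cite{Daganzo}.
Relaxed flows form a convex set, and they remain relaxed when trips are deleted.
By \eqref{eq:window}, they satisfy
\begin{equation}\label{eq:upper}
B_e(b)-A_e(a)\leq K_e(b-a)\qquad\text{for all } e\in E \text{ and } a,b\in\R .
\end{equation}

\begin{lemma}\label{lem:relaxed}
Every traffic flow is relaxed.
\end{lemma}
\begin{proof}
By FIFO, at least one of $W_e(a,b)$ and $\overline W_e(a,b)$ is zero.
So $W_e(a,b)=(B_e(b)-A_e(a))^+$, which is at most $K_e(b-a)$ by \eqref{eq:lax}.
\end{proof}

\section{A construction from static flows}\label{sec:construction}

Until Section~\ref{sec:general}, the instance is single-commodity.
In particular, no node is both an origin and a destination.
In this section we fix a price for each class and construct a traffic flow from the prices.
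They will be matched to the masses in Section~\ref{sec:prices}.

\paragraph{The static problem.}
For $p\in\R^V$, which assigns a time to each node, let $\capa(p)=\sum_{e=vw}K_e(p_w-p_v)$.
For $d\in\R^{I\cup J}$, consider
\begin{equation}\label{eq:cut}
M(d)=\min\bigl\{\capa(p): p_{s_i}\leq d_i \text{ for all } i\in I,\ \ p_{t_j}\geq d_j\text{ for all } j\in J\bigr\}.
\end{equation}
The next lemma combines the lattice argument of Topkis~\cite{Topkis} with an observation of Crandall and Tartar~\cite{CT}.

\begin{lemma}\label{lem:least}
Among the minimizers of \eqref{eq:cut} whose coordinates are all at least $\min_k d_k$, there is a least one, $p^*(d)$.
Its coordinates are at most $\max_k d_k$.
The map $p^*$ is nondecreasing, and $\|p^*(d)-p^*(d')\|_\infty\leq\|d-d'\|_\infty$.
\end{lemma}
\begin{proof}
Problem \eqref{eq:cut} is feasible because origins and destinations are distinct.
Projecting each coordinate onto $[\min_k d_k,\max_k d_k]$ preserves feasibility.
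It does not increase $\capa$, since $K_e$ is nondecreasing and vanishes on $(-\infty,0]$.
So minimizers exist within this range.

Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum.
Convexity of each $K_e$ gives
\[ \capa(p\wedge p')+\capa(p\vee p')\leq\capa(p)+\capa(p'). \]
Let $d\leq d'$, and let $p$ and $p'$ be minimizers for $d$ and $d'$.
Then $p\wedge p'$ is feasible for $d$ and $p\vee p'$ is feasible for $d'$, so $p\wedge p'$ is a minimizer for $d$.
Taking $d'=d$, the minimizers with coordinates at least $\min_k d_k$ form a closed set that is bounded below and closed under $\wedge$.
It therefore has a least element, which the projection leaves unchanged.
Taking general $d\leq d'$ gives $p^*(d)\leq p^*(d)\wedge p^*(d')\leq p^*(d')$.
Finally, adding a constant to all coordinates of $d$ adds it to all coordinates of $p^*(d)$.
With monotonicity, this gives the Lipschitz bound.
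\end{proof}

The dual of \eqref{eq:cut} is a static flow problem with convex costs:
\begin{equation}\label{eq:static}
\begin{aligned}
\max\quad & \sum_{j\in J}d_jy_j-\sum_{i\in I}d_iy_i-\sum_{e\in E}\gamma_e(x_e)\\
\text{s.t.}\quad & \sum_{e\in\delta^-(v)}x_e+\sum_{i:s_i=v}y_i=\sum_{e\in\delta^+(v)}x_e+\sum_{j:t_j=v}y_j\qquad\forall v\in V\\
& 0\leq x\leq\nu,\quad y\geq0 .
\end{aligned}
\end{equation}
Indeed, for feasible $p$ and $(x,y)$,
\[
\capa(p)\geq\sum_{e=vw}\bigl(x_e(p_w-p_v)-\gamma_e(x_e)\bigr)
=\sum_j p_{t_j}y_j-\sum_i p_{s_i}y_i-\sum_e\gamma_e(x_e),
\]
and the right side is at least the objective of \eqref{eq:static}.
The Kuhn--Tucker conditions for \eqref{eq:cut}, which has a finite convex objective and linear constraints~\cite[Section~28]{Rockafellar}, provide a pair $(x,y)$ for which both inequalities are tight.
Hence all optimal $p$ and $(x,y)$ satisfy
\begin{equation}\label{eq:slack}
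x_e\in\partial K_e(p_w-p_v)\ \text{ for } e=vw,\qquad\text{and}\qquad y_k>0\ \Rightarrow\ p_{r_k}=d_k .
\end{equation}

The feasible region of \eqref{eq:static} is compact, and we always select the optimal solution of least Euclidean norm.
This is a Borel function of $d$.
Indeed, it is the limit as $\epsilon\downarrow0$ of the maximizer of the objective minus $\epsilon\|(x,y)\|^2$, which is continuous in $d$.

\paragraph{Prices and fronts.}
Fix \emph{prices} $c\in\R^{I\cup J}$.
The \emph{surplus} of a trip $\omega$ with classes $i,j$ is $c_i+c_j-\cost(\omega)$, and the surplus of a flow is the integral of this quantity.
Choose $H>0$ so that $\varphi_i(\theta)+\psi_j(\theta)>c_i+c_j$ for all $i,j$ and $|\theta|\geq H$.
On $[-H,H]$, put
\[ h_i=c_i-\varphi_i\quad(i\in I),\qquad h_j=\psi_j-c_j\quad(j\in J), \]
and extend these functions continuously to $\R$ with slope $1$.
Each $h_k$ is an increasing bijection of $\R$ with a Lipschitz inverse, and $h_i(\theta)<h_j(\theta)$ for $|\theta|\geq H$.
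Call $h_i(\theta_{s_i})-h_j(\theta_{t_j})$ the \emph{gain} of a trip, and call a trip \emph{remote} if its times do not all lie in $(-H,H)$.
As in \eqref{eq:coercive}, a remote trip has negative surplus and negative gain.
For all other trips, surplus and gain are equal.

For $\lambda\in\R$, define
\[ d_k(\lambda)=h_k^{-1}(\lambda),\qquad p(\lambda)=p^*(d(\lambda)), \]
and let $(x(\lambda),y(\lambda))$ be the selected solution of \eqref{eq:static} for $d(\lambda)$.
We call $p(\lambda)$ the \emph{front} with index $\lambda$.
By Lemma~\ref{lem:least}, each $p_v$ is a nondecreasing Lipschitz map of $\R$ onto $\R$.
If $|\lambda|$ is large, then $d_j(\lambda)<d_i(\lambda)$ for all $i,j$.
In that case a constant vector is feasible in \eqref{eq:cut}, so $\capa(p(\lambda))=0$, and the only optimal solution of \eqref{eq:static} is zero.

The index of the front at node $v$ at time $\theta$ is
\[ \pi_v(\theta)=\max\{\lambda: p_v(\lambda)=\theta\}. \]
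Note that $\pi_v(\theta)\geq\lambda$ if and only if $\theta\geq p_v(\lambda)$.
We let each node see, at each moment, the static flow of the front that is passing it.
That is, for $e=vw$ and $k\in I\cup J$ we define counts that vanish near $-\infty$ and have the rates
\begin{equation}\label{eq:rates}
A_e'(\theta)=x_e(\pi_v(\theta)),\qquad B_e'(\theta)=x_e(\pi_w(\theta)),\qquad D_k'(\theta)=y_k(\pi_{r_k}(\theta)).
\end{equation}

With one class of each kind, only $C=c_i+c_j$ matters, and $\varphi_i(d_i(\lambda))+\psi_j(d_j(\lambda))=C$ whenever both times lie in $[-H,H]$.
So $C$ is a cost horizon.
If moreover the fluxes are triangular, then \eqref{eq:static} is solved by the successive shortest path flows used in~\cite{FO}.

\paragraph{Feasibility.}
Call a family of functions $A_e,B_e,D_k$ \emph{synchronized} if they are nondecreasing and Lipschitz, are zero near $-\infty$ and constant near $+\infty$, satisfy \eqref{eq:conservation} and \eqref{eq:upper}, and satisfy
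\begin{equation}\label{eq:tight}
B_e(p_w(\lambda))-A_e(p_v(\lambda))=K_e(p_w(\lambda)-p_v(\lambda))\qquad\text{for all } e=vw \text{ and }\lambda\in\R .
\end{equation}

\begin{theorem}\label{thm:sync}
The counts defined by \eqref{eq:rates} are synchronized.
\end{theorem}
\begin{proof}
The rates are nonnegative, bounded and compactly supported, and \eqref{eq:conservation} follows from the constraints of \eqref{eq:static}.
It remains to prove \eqref{eq:upper} and \eqref{eq:tight}.
Fix $e=vw$ and drop the subscript $e$.

We use the following chain rule.
If $T(\lambda)$ is Lipschitz, then for almost every $\lambda$ we have $(K\circ T)'(\lambda)=\kappa\,T'(\lambda)$ for \emph{every} $\kappa\in\partial K(T(\lambda))$.
To see this at a point where both derivatives exist, divide $K(T(\lambda+\epsilon))-K(T(\lambda))\geq\kappa\,(T(\lambda+\epsilon)-T(\lambda))$ by $\epsilon$, and let $\epsilon\to0$ from both sides.

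We have $\pi_v(p_v(\lambda))=\lambda$ except on intervals where $p_v$ is constant.
So a change of variables gives
\[ A(p_v(\lambda))=\int_{-\infty}^\lambda x(\eta)p_v'(\eta)\,d\eta,\qquad B(p_w(\lambda))=\int_{-\infty}^\lambda x(\eta)p_w'(\eta)\,d\eta . \]
By \eqref{eq:slack} and the chain rule, the two sides of \eqref{eq:tight} have the same derivative almost everywhere.
Both are Lipschitz and vanish near $-\infty$, so they are equal.

For \eqref{eq:upper}, write $b=p_w(\lambda)$ and let $Z(\eta)=A(p_v(\eta))+K(b-p_v(\eta))$.
Almost everywhere, $Z'(\eta)=(x(\eta)-\kappa)\,p_v'(\eta)$ for every $\kappa\in\partial K(b-p_v(\eta))$.
If $\eta<\lambda$, then $b-p_v(\eta)\geq p_w(\eta)-p_v(\eta)$, so we can take $\kappa\geq x(\eta)$.
If $\eta>\lambda$, we can likewise take $\kappa\leq x(\eta)$.
Thus $Z$ is minimized at $\lambda$, where it equals $B(b)$ by \eqref{eq:tight}.
Since $p_v$ and $p_w$ are onto, \eqref{eq:upper} follows.
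\end{proof}

\begin{lemma}\label{lem:realize}
Every synchronized family is the family of counts of a traffic flow.
\end{lemma}
\begin{proof}
Consider $e=vw$.
As $p_w$ is onto, \eqref{eq:upper} and \eqref{eq:tight} give \eqref{eq:lax}.
Taking $\lambda$ large in \eqref{eq:tight} shows that $A_e$ and $B_e$ have the same total mass.
So the nondecreasing map
\[ X_e(\theta)=\inf\{b: B_e(b)\geq A_e(\theta)\} \]
sends the atomless measure $dA_e$ to $dB_e$.
For $dA_e$-almost every $\theta$ we have $A_e(\theta')<A_e(\theta)$ for all $\theta'<\theta$.
Since $B_e(\theta'+\tau_e)\leq A_e(\theta')$ by \eqref{eq:upper}, such $\theta$ satisfy $X_e(\theta)\geq\theta+\tau_e$.
Moreover, \eqref{eq:tight} gives $B_e(p_w(\lambda))\geq A_e(p_v(\lambda))$, and so
\begin{equation}\label{eq:ahead}
\theta\leq p_v(\lambda)\quad\Rightarrow\quad X_e(\theta)\leq p_w(\lambda).
\end{equation}

Now release drivers of class $i$ at $s_i$ according to $dD_i$.
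A driver who is at $v$ at time $\theta$ either takes a road $e\in\delta^+(v)$, leaving it at time $X_e(\theta)$, or stops and joins a class $j$ with $t_j=v$.
The choice is random, with probabilities proportional to $A_e'(\theta)$ and $D_j'(\theta)$.

Suppose that this process has the prescribed counts up to some time.
Since a road takes time at least $\tau_e$, it then has the prescribed $B_e$ for a further $\min_e\tau_e>0$ time units.
By \eqref{eq:conservation}, it has the prescribed $A_e$ and $D_j$ on that interval too.
By induction all counts are as prescribed, and in particular almost every driver stops.

A driver who is at $v$ at time $p_v(\lambda)$ reaches each later node $w$ by time $p_w(\lambda)$, by \eqref{eq:ahead}.
So the driver cannot return to $v$, and all routes are simple.
FIFO holds because each $X_e$ is nondecreasing.
\end{proof}

\section{Optimality}\label{sec:optimality}

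We first show that the construction maximizes the surplus, and identify all other flows that do so.
We then choose the prices.

\subsection{The fronts as a certificate}

Define
\[ \Phi(c)=\int_\R M(d(\lambda))\,d\lambda=\int_\R\capa(p(\lambda))\,d\lambda, \]
where the integrand is continuous with compact support.
The functions $\pi_v$ will serve as dual variables.
They satisfy
\begin{equation}\label{eq:dualfeas}
\pi_{s_i}(\theta)\geq h_i(\theta)\qquad\text{and}\qquad\pi_{t_j}(\theta)\leq h_j(\theta)\qquad\text{for all }\theta .
\end{equation}
For the first inequality, $\lambda=h_i(\theta)$ has $p_{s_i}(\lambda)\leq d_i(\lambda)=\theta$.
For the second, $\lambda=\pi_{t_j}(\theta)$ has $\theta=p_{t_j}(\lambda)\geq d_j(\lambda)$.

\begin{theorem}\label{thm:certificate}
Every relaxed flow has surplus at most $\Phi(c)$.
Equality holds if and only if
\begin{enumerate}[(a)]
\item its counts are synchronized, and
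\item for each class $k$, we have $\pi_{r_k}(\theta)=h_k(\theta)$ for $dD_k$-almost every $\theta$.
\end{enumerate}
In that case almost no trip is remote, and all $A_e$ are $\nu_e$-Lipschitz.
\end{theorem}
\begin{proof}
We begin with the step that turns tightness into regularity.

\begin{claim}\label{claim:lip}
Let $e=vw$.
Suppose that nondecreasing functions $A_e,B_e$ satisfy \eqref{eq:upper}, and satisfy \eqref{eq:tight} for a dense set of $\lambda$.
Then both are $\nu_e$-Lipschitz, and \eqref{eq:tight} holds for all $\lambda$.
\end{claim}
\begin{proof}
Take $\lambda$ in the dense set, and let $a=p_v(\lambda)$ and $b=p_w(\lambda)$.
For every $\epsilon>0$,
\begin{align*}
A_e(a-\epsilon)&\geq B_e(b)-K_e(b-a+\epsilon)\geq A_e(a)-\nu_e\epsilon,\\
B_e(b+\epsilon)&\leq A_e(a)+K_e(b-a+\epsilon)\leq B_e(b)+\nu_e\epsilon .
\end{align*}
These points $a$ are dense in $\R$, and so are these points $b$, because $p_v$ and $p_w$ are continuous and onto.
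By monotonicity the two bounds extend to all points.
Then \eqref{eq:tight} extends by continuity.
\end{proof}

Let $\mu$ be a relaxed flow with compact support.
For a trip on $e=vw$,
\[ \pi_v(\theta_v)-\pi_w(\theta_w)=\int_\R\bigl(\ind_{\theta_w<p_w(\lambda)}-\ind_{\theta_v<p_v(\lambda)}\bigr)\,d\lambda . \]
Sum this along each trip and apply Fubini's theorem.
The total gain of $\mu$ then satisfies
\begin{equation}\label{eq:chain}
\begin{aligned}
\int\bigl(h_i(\theta_{s_i})-h_j(\theta_{t_j})\bigr)\,d\mu
&\leq\int\bigl(\pi_{s_i}(\theta_{s_i})-\pi_{t_j}(\theta_{t_j})\bigr)\,d\mu &&\text{by \eqref{eq:dualfeas}}\\
&=\sum_{e=vw}\int_\R\bigl(B_e(p_w(\lambda))-A_e(p_v(\lambda))\bigr)\,d\lambda\\
&\leq\Phi(c) &&\text{by \eqref{eq:upper}.}
\end{aligned}
\end{equation}
The first inequality is tight exactly when (b) holds.
The second is tight exactly when \eqref{eq:tight} holds for almost every $\lambda$.
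In that case Claim~\ref{claim:lip} applies to every road.
Each $D_k$ is then Lipschitz too, by \eqref{eq:conservation} and the fact that no node is both an origin and a destination.
So the second inequality is tight exactly when (a) holds.

Now let $\mu$ be any relaxed flow.
Deleting its remote trips leaves a relaxed flow with compact support, whose surplus and gain agree.
If the remote trips have positive mass, the deletion strictly increases both quantities.
Hence the surplus and the gain of $\mu$ are both at most $\Phi(c)$.
Moreover, if either equals $\Phi(c)$, then almost no trip is remote and so does the other.
Since (a) implies compact support, the theorem follows from the equality conditions in \eqref{eq:chain}.
\end{proof}

\begin{corollary}\label{cor:attained}
The maximum surplus of a relaxed flow is $\Phi(c)$.
In particular, $\Phi$ is convex and does not depend on the choice of $H$.
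\end{corollary}
\begin{proof}
By Theorem~\ref{thm:sync} and Lemmas~\ref{lem:realize} and~\ref{lem:relaxed}, the rates \eqref{eq:rates} belong to a relaxed flow that satisfies (a).
Suppose that $y_k(\lambda)>0$ for $\lambda=\pi_{r_k}(\theta)$.
Then $\theta=p_{r_k}(\lambda)=d_k(\lambda)$ by \eqref{eq:slack}, so $h_k(\theta)=\lambda$.
This is (b).
Convexity follows since the surplus of each flow is affine in $c$.
\end{proof}

\subsection{The choice of prices}\label{sec:prices}

\begin{lemma}\label{lem:prices}
Among the relaxed flows with masses $Q$ there is one, $\mu^*$, of least cost.
For some prices $c$, it has maximum surplus among all relaxed flows.
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be the cone of vectors $Q'\geq0$ with $\sum_iQ_i'=\sum_jQ_j'$.
For $Q'\in\mathcal Q$, let $\mathcal V(Q')$ be the infimum of the cost over relaxed flows with masses $Q'$.
This is a convex function, and $\mathcal V>-\infty$ because the cost of a trip is bounded below.

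To see that $\mathcal V<\infty$, split the masses among the pairs $(i,j)$ and fix a path for each pair.
Let each pair depart at rate $\min_e\nu_e/(|I||J|)$ during a bounded interval, and let every driver spend time $T_e=\gamma_e(\nu_e)/\nu_e$ on road $e$.
Then $W_e(a,b)\leq\nu_e(b-a-T_e)^+\leq K_e(b-a)$.

A minimizing sequence for $\mathcal V(Q)$ is tight, since the cost has compact sublevel sets.
By Prokhorov's theorem, a subsequence converges weakly to a flow $\mu^*$ with masses $Q$ and cost at most $\mathcal V(Q)$.
As $K_e$ is continuous, being relaxed is equivalent to the same bounds on the open sets $\{\theta_v>a,\ \theta_w<b\}$.
Upper bounds on open sets pass to weak limits, so $\mu^*$ is relaxed.

Finally, $Q$ lies in the relative interior of $\mathcal Q$, so $\mathcal V$ has a subgradient $c$ at $Q$~\cite[Theorem~23.4]{Rockafellar}.
A relaxed flow with masses $Q'$ then has surplus at most $c\cdot Q'-\mathcal V(Q')\leq c\cdot Q-\mathcal V(Q)$, which is the surplus of $\mu^*$.
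\end{proof}

\begin{theorem}\label{thm:main}
In a single-commodity instance, the concave function $c\mapsto c\cdot Q-\Phi(c)$ attains its maximum.
Optimal flows exist, and their cost is this maximum.
Fix a maximizer $c$ and the corresponding fronts.
\begin{enumerate}[(i)]
\item A traffic flow with masses $Q$ is optimal if and only if it satisfies (a) and (b) of Theorem~\ref{thm:certificate}.
\item An optimal flow has compact support and no queues.
In particular, the departure rate of each group along each path is at most the capacity of the first road of the path.
\item If $F_e$ is strictly concave, then in every optimal flow $A_e$ and $B_e$ are given by \eqref{eq:rates}, and there are no shocks on $e$.
\end{enumerate}
\end{theorem}
\begin{proof}
For any prices $c$, a relaxed flow with masses $Q$ has cost at least $c\cdot Q-\Phi(c)$, with equality exactly when its surplus is $\Phi(c)$.
By Lemma~\ref{lem:prices} and Corollary~\ref{cor:attained}, equality holds for $\mu^*$ and some $c$.
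So the maximum is attained and equals $\cost(\mu^*)$.
For any maximizer $c$, Theorem~\ref{thm:certificate} now shows that a relaxed flow with masses $Q$ has this cost if and only if it satisfies (a) and (b).

In particular, the counts of $\mu^*$ are synchronized.
By Lemma~\ref{lem:realize}, some traffic flow has the same counts.
It has the same masses and cost, since these depend only on the $D_k$.
All traffic flows are relaxed, so this one is optimal.
This proves (i), and (ii) follows from the last sentence of Theorem~\ref{thm:certificate}.

For (iii), let $e=vw$, and recall that $K_e$ is continuously differentiable.
Let $A_e$ be differentiable at $\theta$, and put $\lambda=\pi_v(\theta)$.
By \eqref{eq:upper} and \eqref{eq:tight}, the function $a\mapsto A_e(a)+K_e(p_w(\lambda)-a)$ is minimized at $a=\theta=p_v(\lambda)$.
Hence
\[ A_e'(\theta)=K_e'(p_w(\lambda)-p_v(\lambda))=x_e(\lambda). \]
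So $A_e$ is given by \eqref{eq:rates}, and then so is $B_e$, by \eqref{eq:lax} and Theorem~\ref{thm:sync}.

Now fix $0<\xi<1$, and let $p^\xi=(1-\xi)p_v+\xi p_w$.
The derivative of $T\mapsto\xi K_e(T/\xi)$ at $p^\xi(\lambda)-p_v(\lambda)$ is again $x_e(\lambda)$.
So the proof of Theorem~\ref{thm:sync} applies with this function in place of $K_e$ and with $p^\xi$ in place of $p_w$.
It shows that the flux at the point $\xi L_e$ at time $p^\xi(\lambda)$ is $x_e(\lambda)$.
This is unambiguous: if two indices have the same $p^\xi$, then they have the same $p_v$ and $p_w$, and hence the same $x_e$.
If $(p^{\xi_n}(\lambda_n),\xi_n)\to(b,\xi)$, then the $\lambda_n$ are bounded, and each of their limit points $\lambda$ has $p^\xi(\lambda)=b$.
Since $x_e$ is continuous, the flux is therefore continuous.
\end{proof}

Part (iii) concerns the traffic on each road.
Its decomposition into routes need not be unique.

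\section{Optimal tolls}\label{sec:tolls}

Suppose that $|I|=1$ or $|J|=1$, so that each pair $(i,j)$ is a group.
Let $\mu$ be an optimal flow and $c$ a maximizer as in Theorem~\ref{thm:main}.
A single driver does not affect the traffic.
One who reaches the tail of $e=vw$ at time $\theta$ reaches its head at time
\[ \hat X_e(\theta)=\max\{\theta+\tau_e,\ X_e(\theta)\}, \]
with $X_e$ as in the proof of Lemma~\ref{lem:realize}.
Call a trip \emph{available} if $\theta_w=\hat X_e(\theta_v)$ on each of its roads.
We charge a driver for the fronts that they overtake: the toll for entering $e$ at time $\theta$ is
\[ \delta_e(\theta)=\bigl(\pi_v(\theta)-\pi_w(\hat X_e(\theta))\bigr)^+ . \]

\begin{theorem}\label{thm:tolls}
Including tolls, every available trip of group $(i,j)$ costs at least $c_i+c_j$.
Almost every trip of $\mu$ is available and costs exactly this amount.
So $\mu$ is an equilibrium in both route and departure time.
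\end{theorem}
\begin{proof}
The surplus of a trip is at most the positive part of its gain.
By \eqref{eq:dualfeas}, this is at most $(\pi_{s_i}(\theta_{s_i})-\pi_{t_j}(\theta_{t_j}))^+$.
For an available trip, that is in turn at most the sum of its tolls.
This proves the first statement.

The counts of $\mu$ are continuous, so FIFO forces $\theta_w=X_e(\theta_v)$ for almost every trip on $e$.
We saw in the proof of Lemma~\ref{lem:realize} that $X_e=\hat X_e$ almost everywhere with respect to $dA_e$.
So almost every trip is available.
By \eqref{eq:window} and \eqref{eq:tight}, and since $\mu$ is relaxed, $\overline W_e(p_v(\lambda),p_w(\lambda))=0$ for all $\lambda$.
Applying this to all rational $\lambda$ shows that $\pi_v(\theta_v)\geq\pi_w(\theta_w)$ for almost every trip on $e$.
The tolls of such a trip therefore add up to $\pi_{s_i}(\theta_{s_i})-\pi_{t_j}(\theta_{t_j})$.
By (b) this is its gain, which equals its surplus because the trip is not remote.
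\end{proof}

\section{General groups}\label{sec:general}

We now prescribe the mass of each group, and show that the conjecture fails.
Consider two roads $e_1=v_0v_1$ and $e_2=v_1v_2$ of length $1$, with flux $F(\rho)=\rho\,(1-\rho/(4\nu))$, where $\nu=1$ on $e_1$ and $\nu=2$ on $e_2$.
Their functions $K_1$ and $K_2$ are
\[ K_1(T)=\frac{(T-1)^2}{T}\quad\text{for } T\geq1,\qquad K_2=2K_1 . \]
In particular, $K_1(T)\geq(T-2)^+$ for all $T$.
There are two groups:
\begin{center}
\begin{tabular}{lccccc}
 & mass & origin & destination & departure cost & arrival cost\\ \hline
group 1 & $60$ & $v_0$ & $v_2$ & $\exp(-\theta)$ & $\exp(\theta)$\\
group 2 & $60$ & $v_1$ & $v_2$ & $\exp(-\theta)$ & $\exp(\theta+32)$
\end{tabular}
\end{center}
The instance satisfies (A1) and (A2) of~\cite{BH13}, so it has an optimal flow by Theorem~3.1 of that paper.

\begin{theorem}\label{thm:counter}
In every optimal flow of this instance, a positive mass of group~2 departs at a single instant.
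\end{theorem}

We need a lemma that postpones the departures onto a road while changing its outflow only in a given interval.

\begin{lemma}\label{lem:postpone}
Let $U$ and $N$ be the counts $A_e$ and $B_e$ of a road in a traffic flow, and let $a<b$.
There is a count $\tilde U\leq U$ with the same total mass, whose outflow $\tilde N$ under \eqref{eq:lax} satisfies $\tilde N\leq N$, equals $N$ outside $(a,b)$, and is convex on $[a,b]$.
\end{lemma}
\begin{proof}
Write $K=K_e$, and let $\tilde U=\max\{U_1,U_2\}$, where
\[ U_1(\alpha)=\sup_{\theta\leq a}\bigl(N(\theta)-K(\theta-\alpha)\bigr),\qquad U_2(\alpha)=\sup_{\theta\geq b}\bigl(N(\theta)-K(\theta-\alpha)\bigr). \]
These functions are nondecreasing and Lipschitz, and $U_1\geq0$.
We have $\tilde U\leq U$ by \eqref{eq:upper}, and $U_2(\alpha)\geq N(\alpha)$ for $\alpha\geq b$.
So $\tilde U$ is a count with the right total mass, and $\tilde N\leq N$.
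For $\theta\notin(a,b)$, the definition of $\tilde U$ gives $\tilde N(\theta)\geq N(\theta)$.

We have $U_2<0\leq U_1$ near $-\infty$, and $U_2(b)\geq N(b)\geq U_1(b)$.
So $U_1(\alpha^*)=U_2(\alpha^*)$ for some $\alpha^*$.
Fix $t\in[a,b]$.
By convexity of $K$, the difference $K(t-\alpha)-K(\theta-\alpha)$ is nonincreasing in $\alpha$ if $\theta\leq t$, and nondecreasing if $\theta\geq t$.
So $U_1(\alpha)+K(t-\alpha)$ is nonincreasing in $\alpha$, and $U_2(\alpha)+K(t-\alpha)$ is nondecreasing.
Their maximum is thus least at $\alpha^*$.
Hence $\tilde N(t)=\tilde U(\alpha^*)+K(t-\alpha^*)$, which is convex in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take an optimal flow.
Let $U$ and $N$ be the counts at the two ends of $e_1$, and let $D$ be the departure count of group~2.
The counts at the two ends of $e_2$ are $A=N+D$ and $B$.
Recall that $N$ is $1$-Lipschitz.
We suppose that $D$ is continuous, and find a cheaper traffic flow.

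\medskip\noindent\textbf{Step 1: there is a long queue on $e_2$.}
We claim that
\begin{equation}\label{eq:queue}
A(\theta_0)-A(\alpha_0)>2(\theta_0-\alpha_0)+1\qquad\text{for some }\alpha_0<\theta_0 .
\end{equation}
For comparison, consider the traffic flow in which everybody departs at time $-32$.
For $\theta>0$, at least $60+\min\{60,\theta-2\}$ drivers reach $v_1$ before time $\theta-32$.
By \eqref{eq:lax}, at least $\min\{2(\theta-2),\,\theta+56,\,120\}$ drivers reach $v_2$ before that time.
Group~2 is in front on $e_2$, so it arrives by time $0$, and group~1 arrives by time $32$.
The cost of this flow is at most $240\exp(32)$.

Now suppose that \eqref{eq:queue} fails in the optimal flow.
A driver who pays at most $\exp(36)$ departs no earlier than $-36$, and arrives by time $36$ (group~1) or by time $4$ (group~2).
The mass that reaches $v_1$ during $[-36,4]$ is at most $81$.
The mass of group~1 that reaches $v_1$ during $[4,36]$ is at most $32$.
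So a mass of at least $120-113=7$ pays more than $\exp(36)$.
All costs are positive and $7\exp(4)>240$, so this contradicts optimality.

As $N$ is $1$-Lipschitz, the interval $[\alpha_0,\theta_0]$ in \eqref{eq:queue} meets the support of $dD$.
For the same reason, \eqref{eq:queue} remains true if we move $\theta_0$ back to the last point of that support in the interval.
By continuity of $A$, we can then choose $\alpha_0<a<\theta_0<b$ with
\begin{equation}\label{eq:block}
A(a)-A(\alpha_0)\geq2(b-\alpha_0)+1\qquad\text{and}\qquad m:=D(b)-D(a)>0 .
\end{equation}

\medskip\noindent\textbf{Step 2: the outflow of $e_2$ does not depend on $A$ within $(a,b)$.}
Let $\mathcal A=\{\alpha: A(\alpha)\leq A(a)-1\}$, which contains $\alpha_0$ and lies to the left of $a$.
If $\alpha\leq b$ and $\alpha\notin\mathcal A$, then $\alpha>\alpha_0$, and for all $\theta$
\[ A(\alpha)+K_2(\theta-\alpha)\geq A(\alpha_0)+2(b-\alpha_0)+K_2(\theta-\alpha)\geq A(\alpha_0)+K_2(\theta-\alpha_0). \]
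Here we used \eqref{eq:block}, and that $K_2$ is $2$-Lipschitz.
So the infimum in \eqref{eq:lax} can be restricted to $\mathcal A\cup(b,\infty)$.
The same is true for any nondecreasing count that agrees with $A$ outside $(a,b)$, and so all such counts give the same $B$.

The driver of rank $z$ on $e_2$ arrives at time $S(z)=\min\{\theta:B(\theta)\geq z\}$.
For $A(a)\leq z\leq A(b)$, the points $\alpha>b$ impose no condition on $\theta$, and so
\[ S(z)=\sup_{\alpha\in\mathcal A}\bigl(\alpha+K_2^{-1}(z-A(\alpha))\bigr). \]
Each argument of $K_2^{-1}$ here is at least $1=K_2(2)$.
For $T\geq2$ we have $K_2''(T)=4/T^3\leq2(1-1/T^2)=K_2'(T)$, which says that $\exp\circ K_2^{-1}$ is convex on $[1,\infty)$.
A supremum of convex functions is convex.
Hence
\[ R(z):=\exp\bigl(S(A(a)+z)\bigr) \]
is convex and nondecreasing on $[0,A(b)-A(a)]$.

\medskip\noindent\textbf{Step 3: a cheaper flow.}
Label the drivers of group~2 who depart during $(a,b)$ by $z\in(0,m)$, in order of departure.
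Let $t(z)$ be their departure times, and $\bar t\in(a,b)$ the average of these.
Since $D$ is continuous, $t$ is strictly increasing.
We let all of these drivers depart at time $\bar t$, and we replace $U$ by the count $\tilde U$ of Lemma~\ref{lem:postpone}.

The departure cost of group~1 does not increase, because $\tilde U\leq U$.
The departure cost of group~2 strictly decreases, by Jensen's inequality.

The new inflow count of $e_2$ agrees with $A$ outside $(a,b)$, so $B$ and $S$ are unchanged by Step~2.
The total arrival cost is $\int\exp(\theta)\,dB(\theta)$, plus $\exp(32)-1$ times the integral of $\exp(\text{arrival time})$ over group~2.
The drivers of group~2 that we did not move keep their ranks.
Let $n=\tilde N-N(a)$.
Driver $z$ had rank $A(a)+z+N(t(z))-N(a)$, and now has rank $A(a)+z+n(\bar t)$.
With $\bar n$ denoting the average of $n(t(z))$, we have
\begin{align*}
\int_0^m R\bigl(z+N(t(z))-N(a)\bigr)\,dz
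&\geq\int_0^m R\bigl(z+n(t(z))\bigr)\,dz &&\text{since }\tilde N\leq N\\
&\overset{(*)}{\geq}\int_0^m R(z+\bar n)\,dz\\
&\geq\int_0^m R\bigl(z+n(\bar t)\bigr)\,dz &&\text{since $n$ is convex on $[a,b]$.}
\end{align*}
For $(*)$, let $R'$ be the right derivative.
Convexity gives
\[ R\bigl(z+n(t(z))\bigr)\geq R(z+\bar n)+R'(z+\bar n)\bigl(n(t(z))-\bar n\bigr). \]
Both factors of the last term are nondecreasing in $z$, and the second has mean zero.
So the term has a nonnegative integral, by Chebyshev's integral inequality.

The arrival cost therefore does not increase, and the new traffic flow is strictly cheaper.
\end{proof}

The same proof works for triangular fluxes, with $K_1(T)=(T-1)^+$ and $K_2=2K_1$; then $K_2^{-1}$ is affine.
The example can also be modified so that both groups have the same costs.
Append a road $v_2v_3$ with a triangular flux, capacity $2$ and delay $32$, and give group~2 the destination $v_3$ and the arrival cost $\exp(\theta)$.
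The inflow rate of the new road never exceeds $2$, so it delays each driver by exactly $32$, and nobody's cost changes.

One further case is simple, because no through traffic competes with the departing drivers.

\begin{lemma}\label{lem:origin}
If all groups have the same origin, then an optimal flow has no queue on any road leaving it.
\end{lemma}
\begin{proof}
Let $e$ leave the origin.
Paths are simple, so every trip on $e$ starts with $e$.
Let $\hat A(\theta)=\inf_a\{A_e(a)+\nu_e(\theta-a)^+\}$.
This function is nondecreasing and $\nu_e$-Lipschitz, and $\hat A\leq A_e$.
We have $\nu_e(\theta-a)^++K_e(b-\theta)\geq K_e(b-a)$, with equality at $\theta=a$.
So $\hat A$ and $A_e$ give the same $B_e$ in \eqref{eq:lax}.
Let the drivers on $e$ depart according to $\hat A$, in the order in which they leave $e$, and keep all their other times.
This is a traffic flow in which nobody departs earlier.
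Unless $\hat A=A_e$, a positive mass departs strictly later, and the cost is strictly smaller.
\end{proof}

\begin{corollary}\label{cor:classification}
Fix a subset of the four attributes origin, destination, departure cost and arrival cost, and consider the instances in which all groups agree on these attributes.
All optimal flows of all these instances have bounded departure rates if and only if the subset contains the origin, or contains both the destination and the arrival cost.
\end{corollary}
\begin{proof}
Sufficiency is given by Lemma~\ref{lem:origin} and Theorem~\ref{thm:main}.
Any other subset is contained in $\{$destination, departure cost$\}$ or in $\{$departure cost, arrival cost$\}$.
These are the attributes shared in Theorem~\ref{thm:counter} and in its modification above.
\end{proof}

\end{document}
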